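\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\D}{{\cal D}}
\newcommand{\Dloc}{{\cal D}_{\rm loc}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gra}{\nabla}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Proof}{\noindent\underline{Proof}\hskip 0.1in}
\newcommand{\Note}{\noindent{\bf Note}\hskip 0.1in}
\newcommand{\done}{\hfill$\Box$\medskip}
\title{THE OPTIMAL EXPONENT IN\\ BOUNDARY ESTIMATES\\ FOR ELLIPTIC OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Davies showed that a Hardy inequality with constant $c\geq 2$ forces the
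energy of an eigenfunction in a boundary layer of width $\eps$ to be
$O(\eps^{2/c})$. We find the best exponent in his inequality for each
individual operator. For the Dirichlet Laplacian of an arbitrary region in
$\R^N$ we prove that the exponent $2/c$ is never the best one when $c>2$: it
can be raised by an amount depending only on $N$ and $c$. For operators with
measurable coefficients between $1$ and $\alpha^2$ in a smooth region we
raise the exponent $1/\alpha$, which was conjectured to be optimal, to
$2\alpha/(1+\alpha^2)$.
\par
keywords: Hardy inequality, boundary decay, optimal exponent, measurable
coefficients, spectral convergence.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a second order elliptic operator $H\geq 0$ with quadratic form $Q$
and Dirichlet boundary conditions on a region $U$. Suppose that Hardy's
inequality
\begin{equation}
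\int_U\frac{|f|^2}{d^2}\leq c^2\left(Q(f)+a\|f\|^2\right) \tag{HI}
\end{equation}
holds on $C_c^\infty(U)$, where $d>0$ and $|\gra d|\leq1$. The principal
example is $d=\dist(\cdot,\partial U)$. We ask for which $\beta$ there is a
constant $C$ such that
\begin{equation}
\int_{\{d<\eps\}}\left(|\gra f|^2+\frac{|f|^2}{d^2}\right)
\leq C\eps^{2\beta}\|(H+a)f\|\,\|(H+a)^{\beta}f\| \label{main}
\end{equation}
for all $f\in\Dom(H)$ and $\eps>0$. Such a bound implies that the removal of
a boundary layer of width $\eps$ changes each eigenvalue by
$O(\eps^{2\beta})$.

Following earlier work in \cite{EHK,D1}, Davies \cite[Theorems 4 and 8]{D2}
proved (\ref{main}) with $\beta=1/c$ when $c\geq2$. He showed that this value
is optimal for smooth regions, where $c=2$, and for a weighted operator on the
half-line when $c>2$. Mason \cite{M} extended the method to $c>1$. It has
since been applied to outer perturbations of the region \cite{CGI} and to the
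proof that $c\geq2$ for all bounded Euclidean regions \cite{Y}. Related
weighted estimates have been obtained from superharmonic functions by Seo
\cite{S}, and from conformal mapping in the plane by Wei and Zinsmeister
\cite{WZ}. As far as we know, $1/c$ has remained the best exponent that could
be deduced from HI, even for the Euclidean Laplacian.

We prove three results. The first (Theorem \ref{exact}) has no hypotheses
beyond those of \cite{D2}. Let $c_*$ be the infimum of the constants $\kappa$
for which
\[
\int_U\frac{|\gra\rho|^2}{\rho^2}|f|^2\leq\kappa^2\left(Q(f)+a\|f\|^2\right)
\]
holds for some function $\rho$ comparable to $d$. Then $c_*\leq c$, and for
$0<\beta<1$ the estimate (\ref{main}) is true if $\beta<1/c_*$ and false if
$\beta>1/c_*$.

The second (Theorem \ref{euclid}) concerns the Dirichlet Laplacian of a
completely arbitrary region in $\R^N$, with $d$ the distance to the boundary.
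If HI holds with $c>2$ then (\ref{main}) holds with an exponent
\[
\beta(N,c)>1/c
\]
and a constant $C(N,c)$. For a bounded Euclidean region the exponent of
\cite{D2} is therefore optimal if and only if $c=2$ (Corollary \ref{iff}).
The reason is that optimality would produce a limiting region in which
$d^{2/c}$ is a quotient of positive harmonic functions, and there is no such
region when $c>2$. The proof uses compactness. It gives no numerical value
for $\beta(N,c)$, and we do not know whether the dependence on $N$ is needed.

The third (Theorem \ref{elliptic}) treats $-\gra\cdot A\gra$ in a $C^2$
region, where $A$ is measurable and $1\leq A\leq\alpha^2$. Davies obtained
$2\beta=1/\alpha$ and conjectured that the resulting rates of decay and of
eigenvalue convergence are optimal \cite[Section 5]{D2}. We obtain
\[
2\beta=\frac{2\alpha}{1+\alpha^2},
\]
which disproves the conjecture for every $\alpha>1$ in every dimension. No
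exponent above $2/\alpha$ is possible if $N\geq2$, so ours is within a factor
$1+\alpha^{-2}$ of the best one. On weighted manifolds it is exactly the best.
In two dimensions the same number occurs in the bound of Prause and Smirnov
\cite[Section 3]{PS} for the quadratic means of quasisymmetric maps, which
they proved by holomorphic motions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{defs}

Our setting is that of \cite{D2}. The manifold $U$ carries a measurable
Riemannian metric which is locally equivalent to a smooth one. All integrals
and norms refer to the measure $\sigma^2\rmd{\rm vol}$, where $\sigma>0$ is
locally square integrable. Given a locally integrable $V\geq0$, we suppose
that
\[
Q(f):=\int_U\left(|\gra f|^2+V|f|^2\right)
\]
is closable on $C_c^\infty(U)$. We write $\D$ for the domain of the closure
and $H$ for the associated operator. The function $d>0$ is locally Lipschitz
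with $|\gra d|\leq1$, and HI is assumed throughout, with some $c>0$ and
$a\geq0$. We put
\[
L:=H+a,\qquad q(f):=Q(f)+a\|f\|^2 .
\]
By HI the kernel of $L$ is trivial, and the Heinz inequality gives
\begin{equation}
\|d^{-\theta}f\|\leq c^\theta\|L^{\theta/2}f\|,\qquad 0\leq\theta\leq1.
\label{heinz}
\end{equation}

We use some standard properties of such forms; see \cite[Chapter 1]{HK}. The
resolvents $(L+s)^{-1}$, $s>0$, preserve positivity. Let $\Dloc$ be the space
of all $u$ such that $\chi u\in\D$ for every $\chi\in C_c^\infty(U)$. It
contains the locally Lipschitz functions, and the gradient extends to it. If
$u\in\Dloc$ is real and $F$ is Lipschitz and piecewise $C^1$, then
$F(u)\in\Dloc$ and the chain rule holds. Finally let $\omega\in\Dloc$ be real
and bounded, with $\int|\gra\omega|^2|f|^2\leq Cq(f)$ on $C_c^\infty(U)$. Then
multiplication by $\omega$ is bounded on $\D$, and
\begin{equation}
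q(\omega f)={\rm Re}\,q(f,\omega^2f)+\int_U|\gra\omega|^2|f|^2 .\label{ims}
\end{equation}
One checks both statements on $C_c^\infty(U)$ and extends them by density.

A \emph{gauge} is a function $\rho=d\,\rme^{\phi}$, where $\phi\in\Dloc$ is
real and bounded. Let $\kappa(\rho)\in[0,\infty]$ be the least constant such
that
\[
\int_U|\gra\log\rho|^2|f|^2\leq\kappa(\rho)^2q(f)
\]
on $C_c^\infty(U)$, and hence on $\D$ by Fatou's lemma. We define
\[
c_*:=\inf\{\kappa(\rho):\rho\mbox{ is a gauge}\}\leq\kappa(d)\leq c .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The optimal exponent}

We begin by passing from bounds on layers to weighted bounds.

\begin{lemma}\label{dyadic}
Let $Xf$ denote either $f/d$ or $\gra f$, and let $0<\beta<\gamma<1$. If
\[
\int_{\{\eps/2\leq d<\eps\}}|Xf|^2\leq C\eps^{2\gamma}\|Lf\|\,\|L^\gamma f\|
\]
for all $f\in\Dom(H)$ and $\eps>0$, then
$\|d^{-\beta}Xf\|\leq C'\|L^{(1+\beta)/2}f\|$ on $\Dom(H)$, where $C'$ depends
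only on $C,c,\beta,\gamma$.
\end{lemma}

\Proof For $j,k\in\Z$ let $\chi_j$ be the characteristic function of
$\{2^{-j-1}\leq d<2^{-j}\}$, and let $f_k$ be the component of $f$ in the
spectral subspace of $L$ for $[4^k,4^{k+1})$. Then $f=\sum f_k$ in $\D$. The
bound $\|Xf_k\|\leq(1+c)\|L^{1/2}f_k\|$ and the hypothesis together give
\[
2^{\beta j}\|\chi_jXf_k\|\leq
C_1\min\left\{2^{\beta(j-k)},2^{(\beta-\gamma)(j-k)}\right\}
2^{(1+\beta)k}\|f_k\| .
\]
The minimum is a summable function of $j-k$. We sum over $k$ and apply Young's
inequality in $l^2(\Z)$. \done

The next lemma is a variant of the weight method of \cite{Ag1,D2}.

\begin{lemma}\label{direct}
If $0<\beta<1$ and $\rho$ is a gauge with $\beta\kappa(\rho)\leq1$, then
(\ref{main}) holds with a constant depending only on $c$, $\beta$ and
$\|\log(\rho/d)\|_\infty$.
\end{lemma}

\Proof Let $K^{-1}d\leq\rho\leq Kd$, and put
\[
t:=\beta\max\{\log(\rho/(K\eps)),0\},\qquad \tau:=1-\tanh t,\qquad
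\omega:=1/\cosh t .
\]
Then $\tau^2+\omega^2=2\tau$ and
$|\gra\tau|^2+|\gra\omega|^2=\omega^2|\gra t|^2$. Adding the identities
(\ref{ims}) for $\tau$ and $\omega$ we obtain
\[
q(\tau f)+q(\omega f)\leq2\,{\rm Re}\langle Lf,\tau f\rangle
+\beta^2\int_U|\gra\log\rho|^2|\omega f|^2 .
\]
The last term is at most $q(\omega f)$, so $q(\tau f)\leq2\|Lf\|\,\|\tau f\|$.
Now $\tau=1$ on $\{d<\eps\}$, and $\tau\leq2(K^2\eps/d)^{2\beta}$ everywhere.
By HI the left side of (\ref{main}) is at most
\[
(1+c^2)q(\tau f)\leq4(1+c^2)K^{4\beta}\eps^{2\beta}\|Lf\|\,\|d^{-2\beta}f\| .
\]
It remains to show that
\begin{equation}
\|d^{-2\beta}f\|\leq C\|L^\beta f\| .\label{boot}
\end{equation}
For $\beta\leq1/2$ this is (\ref{heinz}). Suppose that the lemma is known for
all exponents below $b$, where $1/2\leq b<1$, and let $1/2<\beta<(1+b)/2$.
Choose $\gamma$ with $2\beta-1<\gamma<\min\{b,\beta\}$. Then (\ref{main})
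holds with exponent $\gamma$, and Lemma \ref{dyadic} with $2\beta-1$ in place
of $\beta$ gives (\ref{boot}). Repeating the step from $b$ to $(1+b)/2$ we
reach every $\beta<1$. \done

For the converse we must construct a gauge from a decay estimate. We use
Rubio de Francia's iteration to obtain two supersolutions, and then the
construction of a Hardy weight from their quotient, due to Devyver, Fraas and
Pinchover \cite{DFP}. A truncation makes the quotient comparable to a power of
$d$, so no Harnack inequality is required.

\begin{lemma}\label{converse}
Let $0<\beta<1$, and suppose that
$\|d^{-1-\beta}f\|\leq C\|L^{(1+\beta)/2}f\|$ on $\Dom(H)$. Then there is a
gauge $\rho$ with $\beta\kappa(\rho)<1$.
\end{lemma}

\Proof Let $\chi_n$ be the characteristic functions of increasing compact sets
whose interiors exhaust $U$. Put $R_s:=(L+s)^{-1}$ and
\[
T_n^\pm:=\chi_nd^{-1\mp\beta}R_{1/n}\,d^{-1\pm\beta}\chi_n .
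\]
These two operators are adjoint to each other. The hypothesis gives
$\|d^{-1-\beta}R_sw\|\leq C\|R_s^{(1-\beta)/2}w\|$, and the adjoint of
(\ref{heinz}) gives
$\|R_s^{(1-\beta)/2}d^{-1+\beta}\chi_n\|\leq c^{1-\beta}$. Hence
$\|T_n^\pm\|\leq Cc^{1-\beta}$. If $w\geq0$ then $T_n^\pm w$ is non-negative
and increases with $n$, so $T_n^\pm$ converge strongly to bounded positivity
preserving operators $T^\pm$. Choose $M>\|T^++T^-\|$ and a strictly positive
$h_0\in L^2(U)$. The function
\[
h:=\sum_{k=0}^\infty M^{-k}(T^++T^-)^kh_0
\]
is strictly positive and satisfies $T^\pm h\leq Mh$. Define
\[
g_\pm:=d^{-1\pm\beta}h,\qquad u_\pm:=d^{1\pm\beta}T^\pm h .
\]

Fix one sign and omit it for the moment. The functions
$u_n:=R_{1/n}(\chi_ng)$ increase to $u$, and $u_n\to u$, $Lu_n\to g$ in
$L^2_{\rm loc}$. We have $u\geq R_s(\chi_ng)$ for all $s$ and $n$, while
$sR_s\to I$ strongly as $s\to\infty$. Therefore $u>0$ almost everywhere.
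Applying (\ref{ims}) to $u_n-u_m$ with $\omega\in C_c^\infty(U)$ shows that
$\omega u_n$ converges in $\D$. Thus $u\in\Dloc$, and
\[
\int_U\left(\gra u\cdot\gra\eta+(V+a)u\eta\right)=\int_Ug\eta
\]
for all real $\eta\in\D$ of compact support. Take $\eta=f^2/(u+s)$, where
$s>0$ and $f\in C_c^\infty(U)$ is real. Since
$\gra u\cdot\gra\eta=|\gra f|^2-|\gra f-f\gra u/(u+s)|^2$, Fatou's lemma
yields, as $s\to0$,
\begin{equation}
\int_U\left|\gra f-f\frac{\gra u_\pm}{u_\pm}\right|^2
+\int_U\frac{g_\pm}{u_\pm}f^2\leq q(f).\label{picone}
\end{equation}
In particular $\gra u_\pm/u_\pm\in L^2_{\rm loc}$. Now put
\[
Y:=\frac12\left(\frac{\gra u_+}{u_+}-\frac{\gra u_-}{u_-}\right),\qquad
\phi:=\frac12\log\frac{T^+h}{T^-h}=\frac12\log\frac{u_+}{u_-}-\beta\log d .
\]
The inequality $Mh\geq T^\mp h$ says that
$g_\pm/u_\pm\geq\rme^{\mp2\phi}/(Md^2)$. Averaging (\ref{picone}) over the two
signs and using the parallelogram law, we find that
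\begin{equation}
\int_U\left(|Y|^2+\frac{\cosh2\phi}{Md^2}\right)f^2\leq q(f).\label{cosh}
\end{equation}

The function $\phi$ may be unbounded, but the second term allows us to
truncate it. Define $k>0$ by $\cosh2k=1+M\beta^2$. Let $F$ be a bounded $C^1$
function with $0\leq F'\leq1$ and $F'=1$ on $[-k,k]$, and put
$\psi:=F(\phi)+\beta\log d$. Replacing $u_\pm$ by $u_\pm+s$ and using
dominated convergence, we see that $\psi\in\Dloc$ and
\[
\gra\psi=F'(\phi)Y+(1-F'(\phi))\beta\gra\log d .
\]
So $|\gra\psi|^2=|Y|^2$ where $|\phi|\leq k$, and
$|\gra\psi|^2\leq|Y|^2+\beta^2d^{-2}$ elsewhere. In both cases
\[
|\gra\psi|^2+\frac1{Md^2}\leq|Y|^2+\frac{\cosh2\phi}{Md^2}.
\]
Finally let $\gamma^2:=\beta^2+1/M$ and define a gauge by
\[
\log\rho:=\gamma^{-2}\left(\beta\psi+M^{-1}\log d\right)
=\log d+\beta\gamma^{-2}F(\phi).
\]
The Cauchy--Schwarz inequality gives
$\gamma^2|\gra\log\rho|^2\leq|\gra\psi|^2+1/(Md^2)$. By (\ref{cosh}) we
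conclude that $\kappa(\rho)\leq1/\gamma<1/\beta$. \done

\begin{theorem}\label{exact}
Assume HI and let $0<\beta<1$. There is a constant $C$ such that
\begin{equation}
\int_Ud^{-2\beta}\left(|\gra f|^2+\frac{|f|^2}{d^2}\right)
\leq C\|(H+a)^{(1+\beta)/2}f\|^2\label{strong}
\end{equation}
for all $f\in\Dom(H)$ if and only if $\beta<1/c_*$. The estimate (\ref{main})
holds if $\beta<1/c_*$, and also if $\beta=1/c_*$ and the infimum defining
$c_*$ is attained. If $\beta>1/c_*$ then even its consequence
\begin{equation}
\int_{\{d<\eps\}}|f|^2\leq C\eps^{2+2\beta}\|(H+a)f\|\,\|(H+a)^\beta f\|
\label{weak}
\end{equation}
is false for every $C$.
\end{theorem}

\Proof The positive statements about (\ref{main}) follow from Lemma
\ref{direct}. If $\beta<1/c_*$ then (\ref{main}) also holds with a slightly
larger exponent, so Lemma \ref{dyadic} gives (\ref{strong}). Conversely
(\ref{strong}) implies $\beta<1/c_*$ by Lemma \ref{converse}. If (\ref{weak})
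holds, then Lemmas \ref{dyadic} and \ref{converse} show that every
$\beta'\in(0,\beta)$ is less than $1/c_*$, so $\beta\leq1/c_*$. \done

\Note The optimality refers to the inequalities, which are uniform in $f$. A
particular function may decay faster.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Euclidean regions}

In this section a region is a non-empty connected open proper subset of
$\R^N$, the function $d$ is the distance to its complement, and $H$ is its
Dirichlet Laplacian. Thus $|\gra d|=1$ almost everywhere in the region. We fix
$c>2$ and put $\nu:=1/c$, so that $0<\nu<1/2$.

The Allegretto--Piepenbrink theorem \cite{Ag2} states that a Schr\"odinger
operator with a locally bounded potential, whose form is non-negative on
$C_c^\infty(U)$, has a positive solution in $U$. So HI provides a positive
$v\in C^1(U)$ such that
\begin{equation}
-\Delta v+av=\nu^2v/d^2 .\label{ground}
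\end{equation}
For real $f\in C_c^\infty(U)$ an integration by parts gives
\begin{equation}
q(f)-\nu^2\int_U\frac{f^2}{d^2}=\int_Uv^2|\gra(f/v)|^2 .\label{gsr}
\end{equation}
Our aim is to perturb the gauge $d$ so as to lower $\kappa$. We show that the
first variation cannot vanish identically, and make this uniform by
compactness. The general strategy of deriving a uniform gain from the absence
of a local extremal was used for quasicircles by Ivrii \cite{I}.

\begin{lemma}\label{compact}
Let $U_n$ be regions whose distance functions satisfy $d_n(0)=1$. Let $v_n>0$
solve (\ref{ground}) in $U_n$ with $a=a_n\to0$, and let $v_n(0)=1$. Along a
subsequence, $d_n$ converges locally uniformly on $\R^N$ to a function $d$.
On the component $\Omega$ of $\{d>0\}$ containing $0$, this limit is the
distance function of $\Omega$, the gradients $\gra d_n$ converge weak* to
$\gra d$, and $v_n$ converges locally uniformly to a positive $C^1$ solution
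of $-\Delta v=\nu^2v/d^2$.
\end{lemma}

\Proof The $d_n$ are $1$-Lipschitz, which gives the convergence of $d_n$ and
$\gra d_n$. Taking limits of nearest points shows that $d$ is the distance to
its own zero set, so on $\Omega$ it is the distance to $\R^N\setminus\Omega$.
Each compact subset of $\Omega$ lies in $U_n$ for large $n$, and the
potentials $a_n-\nu^2d_n^{-2}$ converge uniformly on it. The statement about
$v_n$ follows from Harnack's inequality and interior elliptic estimates. \done

\begin{lemma}\label{rigid}
There is no region $\Omega$ carrying a positive $C^1$ weak solution of the two
equations
\begin{equation}
-\Delta v=\nu^2v/d^2,\qquad \gra\cdot(v^2\gra\log d)=0 .\label{over}
\end{equation}
\end{lemma}

\Proof Suppose that $v$ is a solution, and put $u_\pm:=d^{\pm\nu}v$. Then
\[
\gra u_\pm=d^{\pm\nu}\gra v\pm\nu\,(d^{\pm\nu}/v)\,v^2\gra\log d .
\]
The factors $d^{\pm\nu}$ and $d^{\pm\nu}/v$ are locally Lipschitz, so we may
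take the divergence by the product rule. The terms in $\gra v\cdot\gra d$
cancel, leaving
\[
\Delta u_\pm=d^{\pm\nu}\left(\Delta v+\nu^2|\gra\log d|^2v\right)=0 .
\]
Hence $d=(u_+/u_-)^{1/(2\nu)}$ is smooth in $\Omega$.

As in Motzkin's theorem, this forces $S:=\R^N\setminus\Omega$ to be convex.
Indeed, differentiating $|\gra d|^2=1$ shows that the integral curves of
$\gra d$ are straight. Since $d$ increases along them at unit rate, they exist
for all positive times. If $x\in\Omega$, then $\Omega$ therefore contains the
balls $B(x+t\gra d(x),d(x)+t)$ for all $t>0$. Their union is an open
half-space containing $x$. Thus $S$ is an intersection of closed half-spaces.

If $S$ has an interior point, let $p$ be a point at which a ball contained in
$S$ touches $\partial S$, and let $e$ be the outer unit normal of the ball at
$p$. Then $S$ lies between the ball and its tangent half-space. Otherwise let
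$p$ be in the relative interior of $S$, and let $e$ be a unit normal to the
affine hull of $S$. In both cases $d(p+te)=t$ for $t>0$, and $(S-p)/t$
converges as $t\to0$ to a half-space or to a proper linear subspace. The
equations (\ref{over}) are invariant under translations, dilations and
multiplication of $v$ by constants, and they pass to the limit in Lemma
\ref{compact}. Rescaling about $p+te$ by the factor $1/t$, we may therefore
assume that
\[
\Omega=\{(y,z)\in\R^m\times\R^{N-m}:y\neq0\},\qquad d=r:=|y|,
\]
for some $1\leq m\leq N$, where for $m=1$ we keep only the half $y>0$.

Now $v$ is smooth, and the second equation reads
$\partial_r(r^{m-2}v^2)=0$. The mean of $v$ over $|y|=r$ (or $v$ itself if
$m=1$) is thus $r^{1-m/2}G(z)$, where $G>0$. This mean satisfies the first
equation, so
\[
r^2\Delta_zG=\left((m-2)^2/4-\nu^2\right)G
\]
for all $r>0$. Letting $r\to0$ gives $2\nu=|m-2|$, which is impossible because
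$0<2\nu<1$. \done

\begin{lemma}\label{local}
There exists $R=R(N,c)\geq4$ with the following property. Let $v>0$ solve
(\ref{ground}) in a region $U$, let $x\in U$ satisfy $a\,d(x)^2\leq1/R$, and
put
\[
B_x:=B(x,d(x)/2),\qquad W_x:=\{y:|y-x|<Rd(x),\ d(y)>d(x)/R\}.
\]
Then there is a real $\phi_x\in C_c^\infty(W_x)$ such that
$|\phi_x|+d|\gra\phi_x|\leq R$ and
\begin{equation}
\int_{B_x}\frac{v^2g^2}{d^2}+\int_Uv^2g^2\,\gra\log d\cdot\gra\phi_x
\leq R\int_{W_x}v^2|\gra g|^2\label{loc}
\end{equation}
for all real $g\in C^1(U)$.
\end{lemma}

\Proof Suppose that for every integer $n\geq4$ the statement with $R=n$ fails
for some $U_n,a_n,v_n,x_n$. By scaling we may assume that $x_n=0$,
$d_n(0)=v_n(0)=1$ and $a_n\leq1/n$. Let $\Omega,d,v$ be given by Lemma
\ref{compact}, and write $B:=B(0,1/2)$. By Lemma \ref{rigid} the linear
functional $\phi\mapsto\int v^2\gra\log d\cdot\gra\phi$ is not zero. So there
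is a real $\phi\in C_c^\infty(\Omega)$ with
\[
\int_B\frac{v^2}{d^2}+\int_\Omega v^2\,\gra\log d\cdot\gra\phi=-2 .
\]
Choose a smooth connected open set $G$, with compact closure in $\Omega$,
which contains $\overline B$ and the support of $\phi$. For large $n$ the
functions
\[
P_n:=v_n^2\left(\chi_Bd_n^{-2}+\gra\log d_n\cdot\gra\phi\right)
\]
are uniformly bounded on $G$ and satisfy $\int_GP_n\leq-1$. Write $g=g_0+g_1$,
where $g_0$ is the mean of $g$ over $G$. With norms in $L^2(G)$, Poincar\'e's
inequality gives
\[
\int_GP_ng^2\leq-g_0^2+C_1|g_0|\,\|g_1\|+C_1\|g_1\|^2
\leq C_2\|g_1\|^2\leq C_3\int_Gv_n^2|\gra g|^2 ,
\]
where the constants do not depend on $n$ or $g$. For large $n$ we also have
$C_3\leq n$, $G\subseteq W_{x_n}$ and $|\phi|+d_n|\gra\phi|\leq n$. Then
$\phi$ has all the required properties, a contradiction. \done

\begin{theorem}\label{euclid}
For every $N$ and every $c>2$ there exist $\beta=\beta(N,c)\in(1/c,1)$ and
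$C=C(N,c)$ with the following property. If the Dirichlet Laplacian $H$ of a
region $U\subset\R^N$ satisfies HI with $d=\dist(\cdot,\partial U)$, the
constant $c$ and some $a\geq0$, then
\[
\int_{\{d<\eps\}}\left(|\gra f|^2+\frac{|f|^2}{d^2}\right)
\leq C\eps^{2\beta}\|(H+a)f\|\,\|(H+a)^{\beta}f\|
\]
for all $f\in\Dom(H)$ and $\eps>0$. In particular $c_*\leq1/\beta<c$.
\end{theorem}

\Proof Let $E:=\{x\in U:a\,d(x)^2\leq1/R\}$, and take a maximal family of
points $x_j\in E$ such that the balls $B(x_j,d(x_j)/10)$ are disjoint. For
each $x\in E$ there is a $j$ with $|x-x_j|\leq(d(x)+d(x_j))/10$, and then
$|x-x_j|\leq2d(x_j)/9$. So the balls $B_{x_j}$ cover $E$. If $y\in W_{x_j}$
then
\[
d(y)/(R+1)\leq d(x_j)\leq Rd(y),\qquad |x_j-y|\leq R^2d(y).
\]
A comparison of volumes shows that the family $\{W_{x_j}\}$ is locally finite
in $U$, with multiplicity at most some $n_0(N,R)\geq1$. Therefore
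$\phi:=\sum_j\phi_{x_j}$ is smooth, and
\[
|\phi|+d|\gra\phi|\leq K:=n_0R .
\]

For real $f\in C_c^\infty(U)$ put
\[
I:=\int_U\frac{f^2}{d^2},\qquad J:=\int_Uf^2\,\gra\log d\cdot\gra\phi,\qquad
\tilde q:=Q(f)+2a\|f\|^2 .
\]
We sum (\ref{loc}) over $j$ with $g=f/v$, and use (\ref{gsr}). Since
$d^{-2}\leq aR\leq aK$ outside $E$, the result is
\[
I+J\leq K(\tilde q-\nu^2I).
\]
Let $t:=K^{-2}$ and $\rho:=d\,\rme^{t\phi}$. Then
\begin{align*}
\int_U|\gra\log\rho|^2f^2&\leq I+2tJ+t^2K^2I\\
&\leq(1-t-2tK\nu^2)I+2tK\tilde q\\
&\leq(1-t)c^2\tilde q .
\end{align*}
In the last line we used $I\leq c^2\tilde q$; the coefficient of $I$ is
positive because $K\geq4$. We may now apply Lemma \ref{direct} with $2a$ in
place of $a$ and
\[
\beta:=c^{-1}(1-K^{-2})^{-1/2}\in(1/c,1).
\]
The stated inequality follows, since
$\|(H+2a)^\theta f\|\leq2^\theta\|(H+a)^\theta f\|$ for $\theta\geq0$. The
bound on $c_*$ then follows from Theorem \ref{exact}. \done

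\Note It follows that (\ref{strong}) holds at the exponent $1/c$ itself. In
particular $\int_U|f|^2d^{-2-2/c}<\infty$ for all $f\in\Dom(H)$ whenever
$c>2$. This is false for $c=2$, as the first eigenfunction of a ball shows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbation of the domain}

We return to the setting of Section \ref{defs}, and suppose that $H$ has
compact resolvent. Let $U_\eps$ be an open set with
$\{d>\eps\}\subseteq U_\eps\subseteq U$, and write $\lambda_n(\cdot)$ for the
Dirichlet eigenvalues. The argument of \cite[Section 4]{D2} applies to any
exponent, and we recall it briefly.

\begin{corollary}\label{eigen}
If (\ref{main}) holds, then for each $n$ and all small $\eps>0$
\[
0\leq\lambda_n(U_\eps)-\lambda_n(U)\leq C_n\eps^{2\beta}.
\]
\end{corollary}

\Proof Put $\mu:=\min\{1,\max\{d/\eps-2,0\}\}$, and let $f$ be a unit vector
in the span of the first $n$ eigenfunctions. Then $\mu f$ belongs to the form
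domain for $U_\eps$. Since $\mu=1$ outside $\{d<3\eps\}$ and
$|\gra\mu|\leq3/d$, the estimate (\ref{main}) gives
\[
Q(\mu f)\leq\lambda_n(U)+O(\eps^{2\beta}),\qquad
\|\mu f\|^2\geq1-O(\eps^{2+2\beta}),
\]
uniformly in $f$. Both inequalities now follow from the minimax principle.
\done

\begin{corollary}\label{iff}
Let the Dirichlet Laplacian of a bounded region in $\R^N$ satisfy HI with
$d=\dist(\cdot,\partial U)$ and $c\geq2$. The exponent $\beta=1/c$ is optimal
in (\ref{main}), or in Corollary \ref{eigen}, if and only if $c=2$.
\end{corollary}

\Proof If $c>2$ we apply Theorem \ref{euclid}. For $c=2$ we use the dilation
argument of \cite[Remark 2.2]{Y}. If $U\subseteq B(0,r)$ and
$U_\eps=\{d>\eps\}$, then $(1+\eps/r)U_\eps\subseteq U$. Hence
$\lambda_1(U_\eps)\geq(1+\eps/r)^2\lambda_1(U)$, which excludes every
$\beta>1/2$. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic operators}

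Let $U,\sigma,d$ be as in Section \ref{defs}, with $V=0$. Let $A$ be a
measurable field of real symmetric maps of the tangent spaces, with
$1\leq A\leq\alpha^2$, and let $H_A$ be the operator associated with
\[
Q_A(f):=\int_UA\gra f\cdot\overline{\gra f}.
\]
As explained in \cite[Section 5]{D2}, this form is again of the type
considered in Section \ref{defs}, after a change of metric and weight which
leaves the measure unaltered. The squared length of a gradient becomes
$A\gra f\cdot\overline{\gra f}$, the function $d$ is replaced by $d/\alpha$,
and $c$ is replaced by $\alpha c$.

The factor $\alpha$ results from using the largest eigenvalue of $A$ on
$\gra d$ and the smallest on $\gra f$. The next lemma avoids this loss by
means of the matrix inequality which underlies Kantorovich's inequality. We
call a locally Lipschitz function $\rho$ superharmonic if
$\int_U\gra\rho\cdot\gra\eta\geq0$ for all Lipschitz $\eta\geq0$ of compact
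support. This condition does not involve $A$.

\begin{lemma}\label{kant}
If $\rho>0$ is superharmonic, then for all $f\in C_c^\infty(U)$
\[
\int_U\frac{A\gra\rho\cdot\gra\rho}{\rho^2}|f|^2\leq
\left(\alpha+\alpha^{-1}\right)^2Q_A(f).
\]
\end{lemma}

\Proof We may take $f$ real. Put $b:=\gra\log\rho$. The choice
$\eta=f^2/\rho$ gives $\int|b|^2f^2\leq2\int f\,b\cdot\gra f$. Also
$(A-1)(\alpha^2-A)A^{-1}\geq0$, which means that
$A\leq1+\alpha^2-\alpha^2A^{-1}$. Therefore
\[
\int_Uf^2Ab\cdot b\leq
\int_U\left(2(1+\alpha^2)f\,b\cdot\gra f-\alpha^2f^2A^{-1}b\cdot b\right)
\leq\frac{(1+\alpha^2)^2}{\alpha^2}Q_A(f),
\]
where the last step is obtained by completing the square. \done

\begin{theorem}\label{elliptic}
Suppose that $Q$ satisfies HI, and that there is a positive superharmonic
function $\rho$ such that $\rho/d$ and $d/\rho$ are bounded. Put
$\beta:=\alpha/(1+\alpha^2)$. Then
\[
\int_{\{d<\eps\}}\left(|\gra f|^2+\frac{|f|^2}{d^2}\right)
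\leq C\eps^{2\beta}\|(H_A+a)f\|\,\|(H_A+a)^\beta f\|
\]
for all $f\in\Dom(H_A)$ and $\eps>0$. The hypotheses hold, with $\sigma=1$ and
$d=\dist(\cdot,\partial U)$, for every bounded region in $\R^N$ which is
convex or has $C^2$ boundary. For such regions the eigenvalues of $H_A$
satisfy
\[
\lambda_n(U_\eps)-\lambda_n(U)=O\left(\eps^{2\alpha/(1+\alpha^2)}\right).
\]
\end{theorem}

\Proof By Lemma \ref{kant}, $\rho$ is a gauge for $Q_A$ with
$\kappa(\rho)\leq1/\beta$. We apply Lemma \ref{direct} and Corollary
\ref{eigen}. In the two Euclidean cases HI holds with $c=2$; see \cite{BM}. If
$U$ is convex then $d$ is concave, and we take $\rho=d$. If $\partial U$ is
$C^2$ we take the solution of $-\Delta\rho=1$ which vanishes on $\partial U$.
It is comparable to $d$ by the usual barriers for interior and exterior balls.
\done

\begin{example}
The exponent in Theorem \ref{elliptic} is optimal under its hypotheses, for
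every $\alpha$. Let $A$ be the constant $2\times2$ matrix with eigenvectors
$(1,\pm1)$ and eigenvalues $1,\alpha^2$. Put
$\zeta:=A^{-1}e_1/(A^{-1})_{11}$, so that
\[
\zeta_1=1,\qquad A_{11}=\frac{1+\alpha^2}2,\qquad
A\zeta\cdot\zeta=\frac{2\alpha^2}{1+\alpha^2}.
\]
Give $U:=\R^2$ the metric $\rme^{2x_1}(\rmd x_1^2+\rmd x_2^2)$ and the weight
$\sigma^2:=\rme^{-\zeta\cdot x}$. The function $d:=\rme^{x_1}$ has gradient of
length one and is harmonic for this weight. Lemma \ref{kant} with $\alpha=1$
shows that $Q$ satisfies HI with $c=2$ and $a=0$.

In Euclidean notation
$Q_A(f)=\int A\gra f\cdot\gra f\,\rme^{-\zeta\cdot x}\rmd x$. Take a real
$g\in C_c^\infty(\R^2)$ with $\int g^2\rmd x=1$, and put
$g_n(x):=n^{-1}g(x/n)$ and $f_n:=\rme^{\zeta\cdot x/2}g_n$. Then
$Q_A(f_n)\to A\zeta\cdot\zeta/4$. For any gauge $\rho=d\,\rme^\phi$, the left
side of the inequality defining $\kappa(\rho)$, evaluated at $f_n$, is
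\[
\int A(e_1+\gra\phi)\cdot(e_1+\gra\phi)\,g_n^2\,\rmd x
\geq A_{11}-2\int\phi\,Ae_1\cdot\gra(g_n^2)\,\rmd x=A_{11}+O(1/n).
\]
Hence $\kappa(\rho)^2\geq4A_{11}/(A\zeta\cdot\zeta)=(\alpha+\alpha^{-1})^2$.
So $c_*=\alpha+\alpha^{-1}$, and Theorem \ref{exact} applies.
\end{example}

\begin{example}
Let $N\geq2$, and let $U\subset\R^N$ be a smooth bounded convex region which
coincides with $\{x_2>0\}$ near the origin. Using polar coordinates
$(r,\theta)$ in the $(x_1,x_2)$-plane, take the classical radial coefficients
$A:=1+(\alpha^2-1)e_r\otimes e_r$. Then $u:=r^{1/\alpha}\sin\theta$ satisfies
$\gra\cdot A\gra u=0$ in $U$. Put $f:=\chi(r)\eta(x_3,\dots,x_N)u$, where
$\chi$ and $\eta$ are smooth, have small supports, and equal one near zero.
Then $f\in W_0^{1,2}(U)$ and $\gra\cdot A\gra f$ is bounded, so
$f\in\Dom(H_A)$. For small $\eps$
\[
\int_{\{d<\eps\}}f^2\geq\int_{\{r<\eps\}}f^2=k\eps^{2+2/\alpha}
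\]
with $k>0$. The best value of $2\beta$ for the class of $C^2$ regions in
$\R^N$ therefore lies between $2\alpha/(1+\alpha^2)$ and $2/\alpha$. It is
asymptotic to $2/\alpha$ as $\alpha\to\infty$, which is twice the value
conjectured in \cite{D2}. We have not determined it exactly for fixed
$\alpha>1$.
\end{example}

\end{document}
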